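\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{The detection boundary for change points in autoregressive models with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest change in the parameters of an autoregressive process with infinite variance that can be detected when the time of the change is unknown. For a class of innovation laws containing the symmetric stable and $t$-distributions with infinite variance, the minimax boundary is reached when a Kullback--Leibler distance from the null hypothesis equals $\log\log n$. We also find the boundary as a function of the location of the change and of the level. For Pareto tails with index $\nu<2$, a change in the middle of the sample becomes detectable at size $n^{-1/\nu}$, while self-weighted methods operate at size $n^{-1/2}$. A single test, built from signs and ranks, attains the boundary with the sharp constant. It needs no trimming and no knowledge of the tail index or the innovation density, and it keeps its level for every sample size, every parameter and every continuous innovation law with median zero. Under a logarithmic moment alone, we obtain finite sample bounds on the power, which identify the optimal rate for changes away from the ends of the sample.
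\end{abstract}

\section{Introduction}

Tests for structural breaks go back to Page (1954), and their theory for time series is surveyed in Cs\"org\H{o} and Horv\'ath (1997) and Aue and Horv\'ath (2013). For the parameters of an autoregression, likelihood ratio tests were studied by Davis et al.\ (1995), tests based on regression quantiles by Qu (2008), and weighted CUSUM tests allowing for random coefficients by Horv\'ath and Trapani (2023).

When the innovations have infinite variance, the available methods are either fast or easy to calibrate. If the tail index is $\nu<2$, then M-estimators and maximum likelihood estimators converge at the rate $n^{-1/\nu}$, up to a slowly varying factor. Their limit laws are intractable and depend on the unknown distribution [see Davis et al.\ (1992) and Andrews et al.\ (2009)]. The self-weighting method of Ling (2005) restores a Gaussian limit by damping large regressors, and reduces the rate to $n^{-1/2}$. Akashi, Dette and Liu (2016) combined self-weighting with empirical likelihood. They obtained an asymptotically distribution free change point test without moment assumptions, which is consistent against fixed changes away from the ends of the sample. In their simulations the power increases with the weight of the tails. This raises two questions. How small a change can be detected under heavy tails? Can it be detected by a test that does not know the innovation law?

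Sharp answers to such questions are known for changes in a mean. For Gaussian observations, Verzelen et al.\ (2023) proved that a change of size $\Delta$ at an unknown time $k$ has the detection boundary $k(n-k)\Delta^2/n=2\log\log n$, and that less is needed for central $k$ [see also Gao et al.\ (2020) and Liu et al.\ (2021)]. Minimax rates for a mean under heavy tails were obtained by Li et al.\ (2023) and Tang et al.\ (2026). There the tails are only an obstacle. In an autoregression, large innovations become large regressors and carry most of the information. The Fisher information of the parameter is infinite, and for $\nu<2$ the model is not locally asymptotically normal. The theory of optimal rank tests [see Hallin and Jure\v{c}kov\'a (1999)] therefore does not apply. To our knowledge, not even the order of the detection boundary has been established in this case.

This paper answers both questions. Let $D_n$ be the Kullback--Leibler distance between the alternative and the null hypothesis, defined in \eqref{D} below. We construct a test which has level $\alpha$ in finite samples and detects every change at time $k$ with $D_n\to\infty$ and
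\[
D_n\ge(1+\varepsilon)\Big[\log\frac1\alpha+\log\Big(1+\log\min\Big\{m,\frac nm\Big\}\Big)\Big],\qquad m=\min\{k,n-k\}.
\]
With $1-\varepsilon$ in place of $1+\varepsilon$ no test can do so, even if the innovation density is known. For example, in the AR(1) model with Cauchy innovations the minimax boundary for a small change from $\theta_1$ to $\theta_2$ is
\begin{equation}\label{cauchy}
\min\{k,n-k\}\,\frac{|\theta_1-\theta_2|}{1-|\theta_1|}=\log\log n .
\end{equation}
Both the square of the change and the factor $k(n-k)/n$ of the Gaussian theory have disappeared.

The devices that give finite sample validity are known. Inversion of sign tests was used by Campbell and Dufour (1995) and Coudin and Dufour (2009), and for changes in a median by Fryzlewicz (2021). Martingales based on sequential ranks appear in Vovk et al.\ (2003). Vovk (2007) inverted martingale tests in autoregressions and suggested the case of zero medians. For averaging such statistics and minimizing them over a composite hypothesis, see Vovk and Wang (2021) and Wasserman et al.\ (2020). What is new here is the boundary, and the proof that a statistic of this kind can adapt to the tails, the density, the parameter and the location without any first order loss.

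The test is defined in Section~\ref{sec2}, and Section~\ref{sec3} states the detection boundary. Section~\ref{sec4} gives non-asymptotic results for essentially arbitrary innovations. All proofs are collected in Section~\ref{sec5}.

\section{Change point tests using signs and ranks}\label{sec2}

We write $\|\cdot\|$ for the Euclidean norm, $\I$ for the indicator function, $x_+=\max\{x,0\}$ and
\[
\cl{x}=\min\{|x|,1\}.
\]
Intervals of time points are intervals of integers, and $|I|$ is the number of points in $I$. On each countable index set below, $\pi$ denotes a strictly positive probability mass function which does not depend on $n$. Its choice is arbitrary.

Let $X_{t-1}=(y_{t-1},\dots,y_{t-p})'$, let $X_0\in\R^p$ be fixed, and consider the model
\begin{equation}\label{model}
y_t=\begin{cases}X_{t-1}'\theta_1+e_t&(1\le t\le k),\\ X_{t-1}'\theta_2+e_t&(k<t\le n),\end{cases}
\end{equation}
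where $1\le k<n$. The innovations $\{e_t:t\in\Z\}$ are i.i.d.\ with a continuous distribution function $F$, and $F(0)=1/2$. We test
\[
H_0:\theta_1=\theta_2\qquad\text{against}\qquad H_1:\theta_1\ne\theta_2,
\]
with $\vartheta=(k,\theta_1,\theta_2)$ and $F$ unknown. The law of the data is $P_\vartheta$, or $P_\beta$ if $\theta_1=\theta_2=\beta$. The two ranges of $t$ in \eqref{model} are called regimes, and we put
\[
n_1=k,\qquad n_2=n-k,\qquad m=\min\{n_1,n_2\},\qquad\delta=\theta_1-\theta_2 .
\]
For each $\beta\in\R^p$ we construct two nonnegative statistics with mean at most one under $P_\beta$. They are based on the residuals $e_t(\beta)=y_t-X_{t-1}'\beta$.

\paragraph{Scales.} The size of a detectable change depends on the tails, so it is read off from the data. Let
\[
\xi_t=1+(|y_t|-2^p\|X_{t-1}\|)_+ .
\]
For an interval $I$ and an integer $l\ge1$, let $\sigma(I,l)$ be the largest $\sigma\in\{1,\frac12,\frac14,\dots\}$ such that $\sum_{t\in I}\cl{\sigma\xi_t}^2\le l$. The time scales $2^i$, $0\le i\le i_n:=\lfloor\log_2n\rfloor$, receive the weights
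\[
\varpi_i=\frac1{5g_i\log^2g_i},\qquad g_i=2+\min\{i,i_n-i\}.
\]
Their sum is less than one.

\paragraph{The sign statistic.} Split an interval $W$ into its first $\lfloor|W|/2\rfloor$ points $W^-$ and the remainder $W^+$. For $l\ge1$, $z\in\Q^p$, $\eta\in\Q\cap(0,\frac12]$ and $t\in W^+$, let
\[
w_t=\sign(z'X_{t-1})\,\big\langle\sigma(W^-,l)\|X_{t-1}\|\big\rangle\,\I\big(|z'X_{t-1}|\ge2\eta\|X_{t-1}\|\big).
\]
In contrast to self-weighting, this leaves the size of a regressor undamped up to the level $1/\sigma(W^-,l)$, which grows with $|W|$. Define
\begin{align*}
S_W(\beta)&=\sum_{l\ge1}\sum_{z,\eta}\frac{\pi(z,\eta)}{l(l+1)}\prod_{t\in W^+}\big\{1+\eta^2w_t\,\sign\,e_t(\beta)\big\},\\
S_n(\beta)&=\sum_{i=0}^{i_n}\frac{\varpi_i}2\big\{S_{[1,2^i]}(\beta)+S_{(n-2^i,n]}(\beta)\big\}.
\end{align*}

\paragraph{The rank statistic.} Put $N_t=n-t+1$, and rank each residual among the later ones:
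\[
U_t(\beta)=\frac1{N_t}\sum_{s=t}^n\I\{e_s(\beta)\le e_t(\beta)\}.
\]
Let $\mathcal H$ be the set of functions on $[0,1]\times\R$ obtained by bilinear interpolation of rational values, finitely many of them nonzero, on a dyadic grid. This set is countable, and its elements are Lipschitz with compact support. For $h\in\mathcal H$ and $s\in\R$ let
\[
q_t(\beta,h,s)=\frac{\exp\{s\,h(U_t(\beta),s)\}}{N_t^{-1}\sum_{a=1}^{N_t}\exp\{s\,h(a/N_t,s)\}}.
\]
Let $\iota=(\text{side},b,\zeta,h,z_1,z_2)$, where the side is left or right, $b\in\Q\cap[1,2]$, $\zeta\in\Q\cap(0,\frac14)$, $h\in\mathcal H$ and $z_1,z_2\in\Q^p$. Given $i$ and $\iota$, define subsets of $\{1,\dots,n\}$ by
\begin{align*}
\text{left:}\quad&W_1=\{t:t\le(b-\zeta)2^i\},&&W_2=\{t:t>(b+\zeta)2^i\},\\
\text{right:}\quad&W_1=\{t:N_t>(b+\zeta)2^i\},&&W_2=\{t:N_t\le(b-\zeta)2^i\}.
\end{align*}
Here $W_j^-$ denotes the first $\lfloor\zeta|W_j|\rfloor$ points of $W_j$, and $W_j^+$ the remainder. Set
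\[
R_n(\beta)=\sum_{i=0}^{i_n}\sum_{l\ge1}\sum_\iota\frac{\varpi_i\,\pi(\iota)}{l(l+1)}\prod_{j=1}^2\prod_{t\in W_j^+}q_t\big(\beta,h,\sigma(W_j^-,l)\,z_j'X_{t-1}\big).
\]
Empty products equal one.

\paragraph{The test.} We reject $H_0$ at level $\alpha\in(0,1)$ whenever
\begin{equation}\label{test}
T_n:=\inf_{\beta\in\R^p}\frac{S_n(\beta)+R_n(\beta)}2\ \ge\ \frac1\alpha .
\end{equation}
As the infimum of a Borel function over one argument, $T_n$ is universally measurable. Under the alternative, the signs will exclude all $\beta$ outside a small set. The ranks will exclude the remaining ones as efficiently as the likelihood ratio does.

\section{Main results}\label{sec3}

The first result needs no conditions beyond those of the model. In particular, it covers unit roots and explosive processes.

\begin{theorem}\label{thm:level}
For all $n\ge2$, $\beta\in\R^p$, $\alpha\in(0,1)$ and all continuous $F$ with median zero, $P_\beta(T_n\ge1/\alpha)\le\alpha$.
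\end{theorem}

The power is studied under the following conditions.

\begin{assumption}\label{ass1}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item $\theta_1,\theta_2\in\B$, where $\B\subset\R^p$ is compact and $1-\beta_1z-\dots-\beta_pz^p\ne0$ for $|z|\le1$ and $\beta\in\B$.
\item $F$ has a positive derivative at $0$.
\item $\E\log(1+|e_1|)<\infty$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass2}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item $F$ has a density $f$ such that $\log f$ is Lipschitz and $f(x)\ge c(1+|x|)^{-C}$ for some $c,C>0$.
\item $\E e_1^2=\infty$.
\item $\limsup_{x\to\infty}x^2P(|e_1|>x)/\E[e_1^2\I(|e_1|\le x)]<\infty$.
\end{enumerate}
\end{assumption}

Assumption~\ref{ass1}(iii) is the usual condition for the existence of a stationary solution. Assumption~\ref{ass2}(iii) is the condition of stochastic compactness of Feller (1967). It holds in the domain of attraction of every stable law, and it does not require regular variation. The conditions on $F$ hold for $t$-distributions with at most two degrees of freedom, and for all non-Gaussian stable laws which are not totally skewed and are centred at the median.

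Let $\Phi_\theta$ be the companion matrix of $\theta\in\B$, let $a_i(\theta)=\Phi_\theta^i(1,0,\dots,0)'$, and let $X_t^\theta=\sum_{i\ge0}a_i(\theta)e_{t-i}$ be the stationary state vector. Define
\[
\kappa(s)=\E\log\frac{f(e_1)}{f(e_1+s)},\qquad K_\theta(d)=\E\,\kappa(d'X_0^\theta).
\]
We measure the strength of a change by
\begin{equation}\label{D}
D_n(\vartheta)=\inf_{\beta\in\R^p}\big\{n_1K_{\theta_1}(\theta_1-\beta)+n_2K_{\theta_2}(\theta_2-\beta)\big\},
\end{equation}
and compare it with
\[
L_n(k)=\log(1/\alpha)+\ell_n(k),\qquad\ell_n(k)=\log(1+\log m_*),\qquad m_*=\min\{m,n/m\}.
\]
In what follows, $\vartheta$ and $\alpha$ may depend on $n$, while $F$, $\B$, $X_0$ and $\varepsilon\in(0,1)$ are fixed.

\begin{theorem}\label{thm:upper}
Let Assumptions \ref{ass1} and \ref{ass2} hold and let $\log(1/\alpha)=o(m)$. If
\[
D_n(\vartheta)\to\infty\qquad\text{and}\qquad D_n(\vartheta)\ge(1+\varepsilon)L_n(k),
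\]
then $P_\vartheta(T_n\ge1/\alpha)\to1$.
\end{theorem}

The next theorem shows that neither term of $L_n(k)$ can be reduced.

\begin{theorem}\label{thm:lower}
Let Assumptions \ref{ass1} and \ref{ass2} hold and let $\log(1/\alpha)=o(m)$. Let $\varphi_n$ be any tests, possibly depending on $f$, such that $\E_\beta\varphi_n\le\alpha$ for all $\beta$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha\to0$ and $D_n(\vartheta)\le(1-\varepsilon)\log(1/\alpha)$, then $\E_\vartheta\varphi_n\to0$.
\item Let $L_n(k)\to\infty$, and fix an interior point $\theta$ of $\B$ and a unit vector $u$. Then there are alternatives $\tilde\vartheta$, with change point $\tilde k$, such that for large $n$
\[
D_n(\tilde\vartheta)\ge(1-\varepsilon)L_n(\tilde k)\qquad\text{and}\qquad\E_{\tilde\vartheta}\varphi_n\le\alpha+o(1).
\]
They satisfy $L_n(\tilde k)=L_n(k)+O(1)$. Their longer regime has parameter $\theta$. Their shorter regime has length in $[\sqrt m,m]$ and parameter $\theta+s_nu$, where $s_n\to0$.
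\end{enumerate}
\end{theorem}

For fixed $\alpha$ we have $\max_kL_n(k)\sim L_n(\lfloor\sqrt n\rfloor)\sim\log\log n$. Hence the test \eqref{test} is uniformly consistent over $\{\vartheta:D_n(\vartheta)\ge(1+\varepsilon)\log\log n\}$. If $\B$ has an interior point, then over $\{\vartheta:D_n(\vartheta)\ge(1-\varepsilon)\log\log n\}$ the minimal power of every test is at most $\alpha+o(1)$. Moreover, the test pays no $\log\log n$ for central changes: if $m\asymp n$, then $D_n(\vartheta)\to\infty$ is sufficient.

For symmetric regularly varying laws the boundary is explicit.

\begin{theorem}\label{thm:explicit}
Let Assumptions \ref{ass1} and \ref{ass2} hold. Suppose that $f$ is symmetric and that $\bar F(x)=P(|e_1|>x)$ is regularly varying with index $-\nu$, where $0<\nu<2$. Put
\[
|d|_\theta=\Big(\sum_{i\ge0}|d'a_i(\theta)|^\nu\Big)^{1/\nu},\qquad c_f=\nu\int_0^\infty\frac{\kappa(s)}{s^{\nu+1}}\,ds .
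\]
If $0\ne\delta\to0$, then $D_n(\vartheta)\sim c_f\,m_\nu\,\bar F(1/|\delta|_{\theta_1})$, where
\[
m_\nu=\begin{cases}\min\{k,n-k\}&(\nu\le1),\\[2pt]\big\{k^{-1/(\nu-1)}+(n-k)^{-1/(\nu-1)}\big\}^{-(\nu-1)}&(\nu>1).\end{cases}
\]
\end{theorem}

The effective sample size $m_\nu$ changes its form at $\nu=1$, and it tends to $k(n-k)/n$ as $\nu\to2$. For the standard Cauchy law, $\kappa(s)=\log(1+s^2/4)$, $c_f=\pi/2$ and $\bar F(x)\sim2/(\pi x)$. Thus $D_n(\vartheta)\sim m|\delta|_{\theta_1}$, which gives \eqref{cauchy}.

\section{Finite sample properties}\label{sec4}

We now drop Assumption~\ref{ass2}. The innovations may have finite variance, or no moment of any positive order. Their tails enter through the function
\[
\psi(x)=\E\cl{x\bar e_1}^2\quad(x\ge0),\qquad\bar e_t=1+|e_t| .
\]
As $x\to0$, we have $\psi(x)\asymp x^2$ if the variance is finite, and $\psi(x)\asymp P(|e_1|>1/x)$ if the tail is regularly varying with index in $(-2,0]$.

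\begin{theorem}\label{thm:finite}
Let Assumption \ref{ass1} hold. For every $\varepsilon\in(0,1)$ there are constants $c,C>0$, depending only on $\varepsilon$, $F$, $\B$ and $X_0$, such that the following holds for all $n$, $\alpha$ and $\vartheta$.
\begin{enumerate}[label=(\roman*)]
\item If $m\psi(\|\delta\|)\ge C\{1+L_n(k)\}$, then $P_\vartheta(T_n\ge1/\alpha)\ge1-\varepsilon$.
\item If $F$ has finite Fisher information for location and $m\psi(\|\delta\|)\le c$, then every test of level $\alpha$ has power at most $\alpha+\varepsilon$ at $\vartheta$.
\end{enumerate}
\end{theorem}

In the setting of Akashi et al.\ (2016), the level is fixed and $k/n$ stays in a compact subset of $(0,1)$. Then $L_n(k)$ is bounded and the two parts match. The optimal rate is the solution of $n\psi(\|\delta\|)=1$, and the test \eqref{test} attains it. This rate is $n^{-1/2}$ for normal, $(n\log n)^{-1/2}$ for $t_2$ and $n^{-1}$ for Cauchy innovations. For comparison, when $f$ is bounded, their self-weighted moment function has mean $O(\|\theta_j-\beta\|)$ in regime $j$. A change therefore moves the mean of its standardized partial sums by only $O(\sqrt n\|\delta\|)$, whatever the tails.

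\begin{remark}
Without a change, $\{\beta:S_{[1,n]}(\beta)<1/\alpha\}$ is a confidence set with coverage at least $1-\alpha$ for every $n$. By Lemma~\ref{lem:sign} below, under Assumption~\ref{ass1} its diameter is $O_p(n^{-1/\nu})$ for Pareto tails with index $\nu<2$, although $\nu$ is not used.
\end{remark}

\begin{remark}
Assumption \ref{ass2}(iii) cannot be omitted from Theorem~\ref{thm:upper}. Let $p=1$ and $f(x)\propto(2+|x|)^{-1}\log^{-3}(2+|x|)$. Then $\psi(x)\asymp\log^{-2}(1/x)$, and $\kappa(s)\ge c\log|s|$ for large $|s|$. The event $\{|X_0^\theta|>\delta^{-2}\}$ shows that $K_\theta(d)\ge c/\log(1/|\delta|)$ for $|d|\ge|\delta|/2$ and small $\delta$. For $k=\lfloor n/2\rfloor$ and $\log(1/|\delta|)=n^{2/3}$ we get $D_n(\vartheta)\ge cn^{1/3}$. Yet $m\psi(|\delta|)\to0$, so no test detects this change. For such laws we have only Theorem~\ref{thm:finite}, whose bounds differ by the factor $1+L_n(k)$.
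\end{remark}

\begin{remark}
Omitting terms from $S_n$ and $R_n$ preserves the level, so finite sums may be used. We have not addressed the efficient computation of the infimum in \eqref{test}, and we make no numerical claim about the power in small samples.
\end{remark}

\section{Proofs}\label{sec5}

The letters $c$ and $C$ denote positive constants which may change from line to line. Let $\F_t$ be the $\sigma$-field generated by $\{e_s:s\le t\}$, and let $\|\cdot\|_2$ be the $L^2$-norm. Theorem~\ref{thm:finite} is proved before Theorem~\ref{thm:upper}, which relies on it.

\subsection{Proof of Theorem \ref{thm:level}}

Under $P_\beta$ we have $e_t(\beta)=e_t$. The weight $w_t$ is $\F_{t-1}$-measurable and $\sign\,e_t$ has conditional mean zero. Hence each product in $S_n(\beta)$ has mean one.

Let $\mathcal G_t$ be generated by $e_1,\dots,e_t$ and the order statistics of $e_1,\dots,e_n$. Then $U_t(\beta)$ is $\mathcal G_t$-measurable. Given $\mathcal G_{t-1}$, the variable $e_t$ is uniform on the $N_t$ remaining values, which are distinct. So $U_t(\beta)$ is conditionally uniform on $\{1/N_t,\dots,1\}$. The last argument of $q_t$ in $R_n(\beta)$ is $\mathcal G_{t-1}$-measurable, and $W_1,W_2$ are disjoint. Hence each product in $R_n(\beta)$ has mean one as well. It follows that $\E_\beta T_n\le1$, and Markov's inequality applies. \qed

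\subsection{Proof of Theorem \ref{thm:finite}}

Assumption~\ref{ass1} is in force from now on. We begin with some elementary facts. There is $c_F>0$ such that $|F(s)-\frac12|\ge c_F\cl s$ for all $s$. The function $\psi$ is continuous and nondecreasing, with $\psi(0)=0$, $\psi(1)=1$ and
\begin{equation}\label{psi}
\psi(x)\ge\cl x^2,\qquad\psi(ax)\ge a^2\psi(x)\quad(0\le a\le1).
\end{equation}
For $i=\lfloor\log_2n_j\rfloor$, $j=1,2$, we have $g_i\le3+\log_2m_*$, and therefore
\begin{equation}\label{cost}
\log(1/\varpi_i)\le\ell_n(k)+2\log\{1+\ell_n(k)\}+C.
\end{equation}
By compactness there is $r\in(0,1)$ such that $\|\Phi_\theta^i\|\le Cr^{2i}$ on $\B$. The process $V_t=\sum_{i\ge0}r^i\bar e_{t-i}$ is finite and stationary, and
\begin{equation}\label{V}
\|X_t\|+\|X_t^\theta\|\le CV_t,\qquad\|X_t^{\tilde\theta}-X_t^\theta\|\le o(1)V_t\quad\text{as }\tilde\theta\to\theta,
\end{equation}
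where $o(1)$ is deterministic. Markov's inequality gives the following statement.
\begin{itemize}
\item[(T)] For each $\varepsilon>0$ there is $M$ such that, for any given set of times, with probability at least $1-\varepsilon$ at least half of them satisfy $\|X_t\|\le M$.
\end{itemize}
Finally, let $Y_i\in[0,1]$ be adapted to a filtration, with conditional means $\bar Y_i$ given the past. Then $\exp\sum_i(\bar Y_i/2-Y_i)$ is a supermartingale, so
\begin{equation}\label{occ}
P\Big(\sum Y_i\le s,\ \sum\bar Y_i\ge4s\Big)\le e^{-s}.
\end{equation}

\begin{lemma}\label{lem:scale}
For each $\varepsilon>0$ there is $C_\varepsilon$ such that, if $C_\varepsilon\le l\le|I|/C_\varepsilon$, then with probability at least $1-\varepsilon$
\[
l/8\le|I|\,\psi(\sigma(I,l))\le C_\varepsilon l .
\]
\end{lemma}

\begin{proof}
The root condition gives $\|\theta\|\le2^p$ on $\B$. Consequently
\[
\frac{\bar e_t}{1+2^{p+1}\|X_{t-1}\|}\le1+(|e_t|-2^{p+1}\|X_{t-1}\|)_+\le\xi_t\le\bar e_t .
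\]
Choose $x_1,x_2\in(0,1]$ with $|I|\psi(x_1)=l/2$ and $|I|\psi(x_2)=C_\varepsilon l$. By Chebyshev's inequality, $\sum_I\cl{x_1\xi_t}^2\le\sum_I\cl{x_1\bar e_t}^2\le l$ except with probability $2/l$. On $\{\|X_{t-1}\|\le M\}$, the conditional mean of $\cl{x_2\xi_t}^2$ is at least $(1+2^{p+1}M)^{-2}\psi(x_2)$. So (T) and \eqref{occ} show that, for large $C_\varepsilon$, we have $\sum_I\cl{x_2\xi_t}^2>l$ except with probability $\varepsilon/2+e^{-l}$. When both inequalities hold, $x_1/2\le\sigma(I,l)<x_2$. Now use \eqref{psi}.
\end{proof}

\begin{lemma}\label{lem:cone}
For each $M$ there are $\eta_0,c>0$ with the following property. Let $t+1,\dots,t+p$ lie in one regime, and let $\frac12\le\|z\|\le2$, $\eta\le\eta_0$ and $x\ge0$. Then, on $\{\|X_t\|\le M\}$,
\[
\E\big[\cl{x\|X_{t+p}\|}^2\,\I(|z'X_{t+p}|\ge2\eta\|X_{t+p}\|)\mid\F_t\big]\ge c\,\psi(x).
\]
The same holds for the stationary process $X^\theta_t$.
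\end{lemma}

\begin{proof}
The matrix $(a_0(\theta),\dots,a_{p-1}(\theta))$ is triangular, with unit diagonal and bounded entries. So $|z'a_i(\theta)|\ge c_0$ for some $i<p$, where $c_0\in(0,1)$ is a constant. Write $X_{t+p}=a_i(\theta)e+Z$ with $e=e_{t+p-i}$. Given $\F_t$, the vector $Z$ is independent of $e$, and $\|Z\|\le M_1$ with probability at least $\frac12$ for a constant $M_1$.

Fix such a value of $Z$. For $\tau\le c_0/2$ let
\[
A=\{s\in\R:|z'a_i(\theta)s+z'Z|<\tau(1+|s|)\}.
\]
On $A$ we have $1+|s|\le M_2:=2+4M_1/c_0$. Hence $A$ lies in an interval of length $2\tau M_2/c_0$. Since $F$ is uniformly continuous, we can fix $\tau$, independently of $Z$, $z$ and $\theta$, so that $P(e\in A)\le1/(2M_2^2)$. With $\bar e=1+|e|$ we then have
\[
\E[\cl{x\bar e}^2\I(e\in A)]\le\cl x^2/2\le\psi(x)/2 .
\]
If $e\notin A$, then $|z'X_{t+p}|\ge\tau\bar e$ and $\tau\bar e/2\le\|X_{t+p}\|\le C\bar e$. The claim follows with $\eta_0=\tau/(2C)$.
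\end{proof}

\begin{lemma}\label{lem:sign}
For each $\varepsilon>0$ there is $C$ with the following property. Let $W$ be an interval inside a regime with parameter $\theta$, and let $\lambda\ge1$. With probability at least $1-\varepsilon$,
\[
S_W(\beta)\ge e^\lambda\quad\text{for all $\beta\in\R^p$ with }|W|\,\psi(\|\theta-\beta\|)\ge C\lambda .
\]
\end{lemma}

\begin{proof}
Take $M$ from (T) for $\varepsilon/3$, and a rational $\eta\le\min\{\eta_0,c_F,\frac12\}$. Let $\mathcal Z\subset\Q^p$ be a finite $\eta$-net of the unit sphere with norms in $[\frac12,2]$. Put $l=\lceil C_1\lambda\rceil$ and $\sigma=\sigma(W^-,l)$, where $C_1$ is a large constant and $C$ is much larger than $C_1$. We may assume $|W|\ge C\lambda$, since otherwise there is no such $\beta$. By Lemma~\ref{lem:scale}, with probability at least $1-\varepsilon/3$,
\begin{equation}\label{good}
l/8\le|W|\psi(\sigma)<C\lambda .
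\end{equation}

On this event, each $\beta$ in the statement has $d=\theta-\beta$ with $\|d\|>\sigma$. Choose $z\in\mathcal Z$ within $\eta$ of $d/\|d\|$. If $w_t\ne0$, then $d'X_{t-1}$ has the sign of $w_t$, and $|d'X_{t-1}|\ge\eta\sigma\|X_{t-1}\|\ge\eta|w_t|$. Since $e_t(\beta)=e_t+d'X_{t-1}$, it follows that
\[
w_t\,\sign\,e_t(\beta)\ge w_t\,\sign(e_t+\eta w_t).
\]
The right-hand side depends on $\beta$ only through $z$. Its conditional mean is at least $2c_F\eta w_t^2\ge2\eta^2w_t^2$. Let $Z_z$ be the sum of its conditionally centred values over $W^+$, and let $Q_z=\sum_{W^+}w_t^2$. As $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$, the logarithm of the product indexed by $(l,z,\eta)$ is at least
\begin{equation}\label{logprod}
\eta^4Q_z+\eta^2Z_z .
\end{equation}

Let $t_0=\max W^-$ and $Y_i=w_{t_0+ip+1}^2$, for those $i\ge1$ with $t_0+ip+1\in W^+$. There are at least $|W|/(4p)$ such $i$, and $Y_i$ is $\F_{t_0+ip}$-measurable. Suppose that \eqref{good} and the event in (T) for the times $t_0+(i-1)p$ both occur. Then Lemma~\ref{lem:cone} gives $\sum\bar Y_i\ge4c_1l$ for every $z\in\mathcal Z$, where $c_1>0$ does not depend on $C_1$. By \eqref{occ}, $Q_z>c_1l$ for all $z\in\mathcal Z$, outside a further event of probability $|\mathcal Z|e^{-c_1l}$.

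By Hoeffding's lemma, $\exp(-\eta^2Z_z/2-\eta^4Q_z/8)$ has mean at most one. Hence
\[
P(Z_z\le-\eta^2Q_z/2,\ Q_z>c_1l)\le\exp(-\eta^4c_1l/8).
\]
For large $C_1$, therefore, with probability at least $1-\varepsilon$ the event \eqref{good} occurs and \eqref{logprod} exceeds $\eta^4c_1l/2$ for all $z\in\mathcal Z$. Then
\[
\log S_W(\beta)\ge\eta^4c_1l/2-2\log(l+1)+\min_{z\in\mathcal Z}\log\pi(z,\eta),
\]
which is at least $\lambda$ when $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(i) For $j=1,2$, apply Lemma~\ref{lem:sign} with $\varepsilon/2$ to the window of length $2^i$, $i=\lfloor\log_2n_j\rfloor$, at the corresponding end of the sample. Take $\lambda=\log\{4/(\alpha\varpi_i)\}$ and use \eqref{cost}. With probability at least $1-\varepsilon$,
\begin{equation}\label{far}
S_n(\beta)\ge2/\alpha\quad\text{whenever}\quad\max_{j=1,2}n_j\psi(\|\theta_j-\beta\|)\ge C\{1+L_n(k)\}.
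\end{equation}
Every $\beta$ has distance at least $\|\delta\|/2$ from $\theta_1$ or $\theta_2$. So the maximum is always at least $m\psi(\|\delta\|)/4$, which proves (i).

(ii) Let $\beta$ be the parameter of the longer regime, and let $I=(t_0,t_0+m]$ be the shorter regime. Let $1-H_t$ be the Hellinger affinity between the conditional laws of $y_t$ under $P_\vartheta$ and $P_\beta$. Then $H_t=0$ outside $I$. Finite Fisher information gives $H_t\le C|\delta'X_{t-1}|^2$. By \eqref{V} and Young's inequality for convolutions,
\[
\sum_IH_t\le C\|\delta\|^2\Big(V_{t_0}^2+\sum_I\bar e_t^2\Big).
\]
For $c<1$ we have $\|\delta\|^2\le c$ by \eqref{psi}. Also, $\sum_I\cl{\|\delta\|\bar e_t}^2$ has mean at most $c$, and it equals $\|\delta\|^2\sum_I\bar e_t^2$ whenever it is less than one. Hence, for given $\eta\in(0,1)$, we have $P_\vartheta(\sum H_t>\eta)\le\eta$ if $c$ is small.

Let $Q$ be the law of the process which follows $\vartheta$, but uses the parameter $\beta$ from the first $t$ with $\sum_{s\le t}H_s>\eta$ onwards. This is well defined, because $H_t$ is predictable. The total variation distance between $Q$ and $P_\vartheta$ is at most $\eta$. The affinity between $Q$ and $P_\beta$ is the expectation of $\prod(1-H_t)$, with the product taken over the times before the switch, under the normalized geometric means of their transition densities. It is therefore at least $1-\eta$. So the total variation distance between $P_\vartheta$ and $P_\beta$ is at most $\eta+\sqrt{2\eta}$.
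\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Assumption~\ref{ass2} is in force from now on. Put $\omega(s)=\log(1+|s|)$. This function is subadditive, and $\cl s\le2\omega(s)$. For an integer $M\ge1$ let $\chi_M(s)=\cl{(M+1-|s|)_+}$ and $\kappa_M=\chi_M\kappa$. Let $\Lambda$ be the Lipschitz constant of $\log f$. Since $\int|f'|\le\Lambda$, the density is bounded.

\begin{lemma}\label{lem:basic}
There is $\gamma>0$ such that the following holds, where $x\ge0$ ranges over a bounded set.
\begin{enumerate}[label=(\alph*)]
\item $\psi(ax)\le Ca^\gamma\psi(x)$ for $0\le a\le1$, and $\E\,\omega(xV_0)^2\le C\psi(x)$. Moreover,
\[
\mu(x):=\sum_{i\ge0}\E\cl{xr^i\bar e_1}=o(\psi(x)^{1/2})\quad\text{as }x\to0 .
\]
\item $c\cl s^2\le\kappa(s)\le C\cl s\omega(s)$ and $\E\log^2\{f(e_1)/f(e_1+s)\}\le C\omega(s)^2$. Moreover,
\[
0\le\kappa(s)-\kappa_M(s)\le C\frac{\omega(s)^2}{\omega(M)},\qquad|\kappa_M(s)-\kappa_M(\tilde s)|\le C_M(\cl s+\cl{\tilde s})\cl{s-\tilde s}.
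\]
\item $K_\theta(d)\ge c\psi(\|d\|)$ for all $d$, and $K_\theta(d)\le C\psi(\|d\|)$ for bounded $d$. Also, $D_n(\vartheta)\asymp m\psi(\|\delta\|)$.
\item If $|Y|,|\tilde Y|\le CxV_0$ and $|Y-\tilde Y|\le\eta xV_0$, then $|\E\kappa(Y)-\E\kappa(\tilde Y)|\le o_\eta(1)\psi(x)$. Here $o_\eta(1)\to0$ as $\eta\to0$, uniformly in $x$, $Y$ and $\tilde Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Assumption \ref{ass2}(iii), there is $\gamma>0$ such that for small $x$
\[
x\psi'(x)=2x^2\E[\bar e_1^2\,\I(x\bar e_1\le1)]\ge\gamma\psi(x).
\]
Integration gives the first bound for small $x$, and \eqref{psi} extends it to bounded $x$. For $u\ge1$ it follows that $P(x\bar e_1>u)\le\psi(x/u)\le Cu^{-\gamma}\psi(x)$. Hence $\E\,\omega(x\bar e_1)^2\le C\psi(x)$, and
\[
\|\omega(xV_0)\|_2\le\sum_i\|\omega(xr^i\bar e_1)\|_2\le C\sum_ir^{\gamma i/2}\psi(x)^{1/2}.
\]
Next, $\E\cl{x\bar e_1}\le xM+\{\psi(x)P(\bar e_1>M)\}^{1/2}$ for every $M$. Infinite variance means that $\psi(x)/x^2\to\infty$. So $\E\cl{x\bar e_1}=o(\psi(x)^{1/2})$, and we sum over $i$ as before.

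(b) Pinsker's inequality gives $\kappa(s)\ge2\{F(s)-F(0)\}^2\ge c\cl s^2$. Since $\int f'=0$,
\[
|\kappa'(s)|=\Big|\int\frac{f'(y)}{f(y)}\{f(y-s)-f(y)\}\,dy\Big|\le\Lambda^2|s| .
\]
By Assumption \ref{ass2}(i), $|\log\{f(y)/f(y+s)\}|$ is bounded both by $\Lambda|s|$ and by $C\{1+\omega(y)+\omega(s)\}$. By (a), $\E\,\omega(e_1)^2<\infty$. These bounds imply all the claims.

(c) The upper bound for $K_\theta$ follows from (a), (b) and \eqref{V}. The lower bound follows from (b) and Lemma~\ref{lem:cone} with $z=d/\|d\|$ and $x=\|d\|$. To bound $D_n$ from above, let $\beta$ be the parameter of the longer regime. To bound it from below, use $\max_j\|\theta_j-\beta\|\ge\|\delta\|/2$.

(d) By (a), (b) and the Cauchy--Schwarz inequality, the difference is at most $\{C/\omega(M)+C_M\eta^{\gamma/2}\}\psi(x)$ for every $M$.
\end{proof}

The total information in our problem may grow arbitrarily slowly. The errors in the next lemmas must therefore be free of logarithmic factors.

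\begin{lemma}\label{lem:lln}
Let $I$ be an interval inside a regime with parameter $\theta$, and let $\|v\|\le1$. Along any sequence with $\lambda\to\infty$ and $|I|\psi(\|v\|)=O(\lambda)$, both
\[
\sum_{t\in I}\kappa(v'X_{t-1})\qquad\text{and}\qquad\sum_{t\in I}\log\frac{f(e_t)}{f(e_t+v'X_{t-1})}
\]
are equal to $|I|K_\theta(v)+o_p(\lambda)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a),(b), the two sums differ by a martingale with variance $O(\lambda)$. Replacing $\kappa$ by $\kappa_M$, in the first sum and in $K_\theta$, causes an error of at most $C\lambda/\omega(M)$ in $L^1$. So it suffices to treat $\Sigma=\sum_I\kappa_M(v'X_{t-1})$ for fixed $M$.

If the regime starts after time $t_0\in\{0,k\}$, then $\|X_{t-1}-X_{t-1}^\theta\|\le Cr^{t-t_0}V_{t_0}$ for $t\in I$. Hence
\[
\big|\E\Sigma-|I|\,\E\kappa_M(v'X_0^\theta)\big|\le C_M\sum_{i\ge0}\E\cl{r^iV_0}\le C_M .
\]
Replacing $e_s$ by an independent copy $\tilde e_s$ changes $X_{t-1}$, for $t>s$, by at most $Cr^{t-s}|e_s-\tilde e_s|$. The resulting change in $\Sigma$ has $L^2$-norm at most
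\[
C_M\psi(\|v\|)^{1/2}\sum_{t\in I,\,t>s}r^{\gamma(t-s)/2}.
\]
By the Efron--Stein inequality, $\mathrm{Var}\,\Sigma$ is at most the sum over $s$ of the squares of these bounds. This sum is at most $C_M|I|\psi(\|v\|)=O(\lambda)$.
\end{proof}

The idealized version of $\log q_t$ is
\[
G_h(y,s)=s\,h(F(y+s),s)-\log\int_0^1e^{sh(u,s)}\,du .
\]
It satisfies $|G_h(y,s)|\le C_h\cl s$. The next lemma shows that $\mathcal H$ is rich enough to recover all the information.

\begin{lemma}\label{lem:score}
For each $\tau>0$ there is $h\in\mathcal H$ such that $\E G_h(e_1,s)\ge\kappa(s)-\tau\omega(s)^2$ for all $s\in\R$.
\end{lemma}

\begin{proof}
The density of $F(e_1+s)$ on $(0,1)$ is $p_s(u)=f(F^{-1}(u)-s)/f(F^{-1}(u))$. We have $|\log p_s|\le\Lambda|s|$ and $\int p_s\log p_s=\kappa(s)$. For a bounded function $\phi$ on $(0,1)$ let
\[
J_s(\phi)=s\int\phi\,p_s-\log\int e^{s\phi},
\]
so that $\E G_h(e_1,s)=J_s(h(\cdot,s))$. Let $\phi_s=\chi_M(s)s^{-1}\log p_s$ for $s\ne0$, and $\phi_0=-(f'/f)\circ F^{-1}$. By Jensen's inequality,
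\[
J_s(\phi_s)=\kappa_M(s)-\log\int p_s^{\chi_M(s)}\ge\kappa_M(s).
\]

The functions $\phi_s$ are bounded by $\Lambda$ and vanish for $|s|\ge M+1$. By dominated convergence, $s\mapsto\phi_s$ is continuous in $L^1(0,1)$. At the points $s$ of a fine dyadic grid, approximate $\phi_s$ in $L^1$ by a piecewise linear function with dyadic knots and rational values. Then interpolate linearly in $s$. For any $\eta>0$ this gives $h\in\mathcal H$, bounded by $\Lambda+1$ and vanishing for $|s|\ge M+1$, such that $\int|h(\cdot,s)-\phi_s|\le\eta$ for all $s$.

On the segment from $\phi_s$ to $h(\cdot,s)$, the derivative of $J_s$ at a point $\phi$ is
\[
s\int\{h(\cdot,s)-\phi_s\}\Big(p_s-\frac{e^{s\phi}}{\int e^{s\phi}}\Big).
\]
For $|s|\le M+1$, both densities in the last bracket differ from $1$ by at most $C_M|s|$. Hence $J_s(h(\cdot,s))\ge\kappa_M(s)-C_M\eta\cl s^2$ for all $s$. By Lemma~\ref{lem:basic}(b), it remains to take $M$ large and then $\eta$ small.
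\end{proof}

The last lemma shows that ranks can replace the unknown $F$. This is where infinite variance is used.

\begin{lemma}\label{lem:rank}
Let $\lambda\to\infty$, and let $\rho_j\to0$ with $n_j\psi(\rho_j)=O(\lambda)$ for $j=1,2$. Put
\[
\mathcal N=\{\beta:\|\theta_j-\beta\|\le\rho_j,\ j=1,2\}.
\]
There are random variables $\Delta_t$ such that $|U_t(\beta)-F(e_t(\beta))|+N_t^{-1}\le\Delta_t$ for all $\beta\in\mathcal N$, and
\[
\sum_{t\text{ in regime }j}\|\Delta_t\|_2=o\big((n_j\lambda)^{1/2}\big),\qquad j=1,2 .
\]
\end{lemma}

\begin{proof}
Let $j(s)$ be the regime of $s$. For $\beta\in\mathcal N$ we have $|e_s(\beta)-e_s|\le B_s:=C\rho_{j(s)}V_{s-1}$, and $B_s$ is $\F_{s-1}$-measurable. Fix $t$. Write $N=N_t$, let all sums over $s$ run from $t$ to $n$, and put $\bar\mu_t=N^{-1}\sum_s\mu(\rho_{j(s)})$.

It suffices to bound $\sup_x|N^{-1}\sum_s\I\{e_s(\beta)\le x\}-F(x)|$. Let $J=\lceil\sqrt N\rceil$ and $x_a=F^{-1}(a/J)$ for $0<a<J$. By monotonicity in $x$, the supremum is at most
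\[
\frac1J+\sup_x\Big|\frac1N\sum_s\I(e_s\le x)-F(x)\Big|+\max_a\frac1N\sum_s\I(|e_s-x_a|\le B_s).
\]
Let $\Delta_t$ be this expression plus $N^{-1}$. The second term has $L^2$-norm at most $CN^{-1/2}$, by the Dvoretzky--Kiefer--Wolfowitz inequality.

The indicators in the third term have conditional means at most $C\cl{B_s}$. We have $\cl{B_s}\le C\sum_i\cl{\rho_{j(s)}r^i\bar e_{s-1-i}}$, and for each $i$ these terms are independent in $s$. Minkowski's inequality thus gives
\[
\Big\|\frac1N\sum_s\cl{B_s}\Big\|_2\le C\bar\mu_t+CN^{-1/2}\sum_i\psi(r^i)^{1/2}\le C(\bar\mu_t+N^{-1/2}).
\]
After conditional centring, each of the $J-1$ averages has second moment at most $C\bar\mu_t/N$. Their maximum has second moment at most $C\bar\mu_tN^{-1/2}\le C(\bar\mu_t^2+N^{-1})$. Altogether,
\[
\|\Delta_t\|_2\le C(\bar\mu_t+N_t^{-1/2}).
\]

By Lemma~\ref{lem:basic}(a), $\mu(\rho_j)=o((\lambda/n_j)^{1/2})$. In regime 2 we have $\bar\mu_t=\mu(\rho_2)$. In regime 1 we have $N_t\ge n_2$, so
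\[
\bar\mu_t\le\mu(\rho_1)+n_2\mu(\rho_2)/N_t\le\mu(\rho_1)+o(\lambda^{1/2})N_t^{-1/2}.
\]
The sum of $N_t^{-1/2}$ over regime $j$ is at most $2n_j^{1/2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $D=D_n(\vartheta)$ and $L=L_n(k)$. We may pass to subsequences. If $D/(1+L)\to\infty$, the result follows from Theorem~\ref{thm:finite}(i) and Lemma~\ref{lem:basic}(c). So assume $D=O(1+L)$. Then $L\to\infty$. Since $D\le Cm$, we also have $m\to\infty$, and hence $L=o(m)$. Let $i=\lfloor\log_2m\rfloor$. We may assume that the shorter regime is always on the same side, and that $m/2^i\to b_0\in[1,2]$. Fix $\varepsilon_0>0$.

\emph{Step 1: localization by signs.} For a large constant $A$, let $\rho_j$ be the smallest number in $\{1,\frac12,\frac14,\dots\}$ with $n_j\psi(\rho_j)\ge AL$. Then $n_j\psi(\rho_j)\le4AL$ and $\rho_j\to0$. Let $\mathcal N$ be as in Lemma~\ref{lem:rank}. By \eqref{far} we can fix $A$ so that, with probability at least $1-\varepsilon_0$, $S_n(\beta)\ge2/\alpha$ for all $\beta\notin\mathcal N$. It remains to show that $R_n\ge2/\alpha$ on $\mathcal N$.

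\emph{Step 2: a large product for each $\beta\in\mathcal N$.} Let $\tau,\zeta,\eta>0$ be small constants, with $\zeta$ rational. Take $h$ from Lemma~\ref{lem:score}, and a rational $b\in[1,2]$ with $|b-b_0|<\zeta/2$. Consider the windows for $i$, $b$, $\zeta$ and the side of the shorter regime. For large $n$, the window $W_j$ lies in regime $j$, and
\[
|W_j^+|\ge(1-4\zeta)n_j,\qquad|W_j^-|\asymp n_j .
\]
Let $\mathcal U$ be a finite $\eta$-net of the unit ball consisting of rational points of the ball. For $\beta\in\mathcal N$, choose $v_j\in\rho_j\mathcal U$ with $\|\theta_j-\beta-v_j\|\le\eta\rho_j$.

Since $h$ is Lipschitz with compact support,
\[
|\log q_t(\beta,h,s)-G_h(e_t,s)|\le C_h\cl s\big\{|U_t(\beta)-F(e_t+s)|+N_t^{-1}\big\}.
\]
Since $F$ is Lipschitz, $|F(e_t(\beta))-F(e_t+v_j'X_{t-1})|\le C\cl{\eta\rho_jV_{t-1}}$ in regime $j$. Therefore
\[
\sum_{t\in W_j^+}\log q_t(\beta,h,v_j'X_{t-1})\ge\sum_{t\in W_j^+}G_h(e_t,v_j'X_{t-1})-\mathcal E_j,
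\]
where
\[
\mathcal E_j=C_h\sum_{t\in W_j^+}\cl{\rho_jV_{t-1}}\big\{\Delta_t+\cl{\eta\rho_jV_{t-1}}\big\}
\]
does not depend on $\beta$. The Cauchy--Schwarz inequality, Lemma~\ref{lem:basic}(a) and Lemma~\ref{lem:rank} give $\E\mathcal E_j\le o(L)+C_hA\eta^{\gamma/2}L$.

For each of the finitely many values of $v_j$, the sum of the $G_h(e_t,v_j'X_{t-1})$ differs from the sum of their conditional means by a martingale with variance $O(L)$. By Lemmas \ref{lem:score} and \ref{lem:lln},
\[
\sum_{t\in W_j^+}G_h(e_t,v_j'X_{t-1})\ge|W_j^+|K_{\theta_j}(v_j)-\tilde{\mathcal E}_j+o_p(L),
\]
where $\tilde{\mathcal E}_j=C\tau\sum_{W_j^+}\omega(\rho_jV_{t-1})^2$ has mean at most $CA\tau L$. By Lemma~\ref{lem:basic}(c),(d),
\[
|W_j^+|K_{\theta_j}(v_j)\ge n_jK_{\theta_j}(\theta_j-\beta)-CA\{\zeta+o_\eta(1)\}L .
\]
First choose $\tau$ and $\zeta$ small, which fixes $h$. Then choose $\eta$ small. By Markov's inequality and \eqref{D}, for large $n$ we have, with probability at least $1-\varepsilon_0$,
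\begin{equation}\label{gain}
\sum_{j=1}^2\sum_{t\in W_j^+}\log q_t(\beta,h,v_j'X_{t-1})\ge D-\varepsilon L/2\qquad\text{for all }\beta\in\mathcal N .
\end{equation}

\emph{Step 3: the weight of this product.} Let $l=\lceil L\rceil$ and $\sigma_j=\sigma(W_j^-,l)$. By Lemma~\ref{lem:scale}, with probability at least $1-\varepsilon_0$ we have $\psi(\sigma_j)\asymp L/n_j\asymp\psi(\rho_j)$ for $j=1,2$. By Lemma~\ref{lem:basic}(a), the ratio $\rho_j/\sigma_j$ then lies in a finite set of powers of two which does not depend on $n$. So $z_j=v_j/\sigma_j$ lies in a fixed finite subset of $\Q^p$. The product in \eqref{gain} thus occurs in $R_n(\beta)$ with weight at least $c\varpi_i/\{l(l+1)\}$. By \eqref{cost}, for all $\beta\in\mathcal N$ and large $n$,
\[
\log R_n(\beta)\ge(1+\varepsilon/2)L-\ell_n(k)-O(\log L)\ge\log(2/\alpha).
\]
Hence $\liminf P_\vartheta(T_n\ge1/\alpha)\ge1-3\varepsilon_0$, and $\varepsilon_0$ was arbitrary.
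\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{lemma}\label{lem:D}
For $\|\delta\|$ below a positive constant, $D_n$ is continuous in $(\theta_1,\theta_2)$, and the infimum in \eqref{D} is attained at some $\beta$ with $\|\theta_j-\beta\|\le C\|\delta\|$, $j=1,2$. If $0\ne\delta\to0$ and $m/n\to0$, and $j$ is the shorter regime, then $D_n(\vartheta)\sim mK_{\theta_j}(\theta_j-\theta_{3-j})$.
\end{lemma}

\begin{proof}
It suffices to consider those $\beta$ which do at least as well in \eqref{D} as the parameter of the longer regime. By Lemma~\ref{lem:basic}(c), they satisfy
\[
n_j\psi(\|\theta_j-\beta\|)\le Cm\psi(\|\delta\|),\qquad j=1,2 .
\]
For small $\delta$ this forces $\|\theta_j-\beta\|\le1$, and then $\|\theta_j-\beta\|\le C\|\delta\|$ by Lemma~\ref{lem:basic}(a). The function $K_\theta(d)$ is jointly continuous by \eqref{V} and Lemma~\ref{lem:basic}(d). This proves the first statement. If $m/n\to0$, the display and \eqref{psi} show that $\beta$ is within $o(\|\delta\|)$ of the parameter of the longer regime. The second statement now follows from Lemma~\ref{lem:basic}(c),(d).
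\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) Let $\lambda=\log(1/\alpha)$. Choose $\beta$ attaining the infimum in \eqref{D} up to $1$, and put $d_j=\theta_j-\beta$. Then $n_j\psi(\|d_j\|)=O(\lambda)=o(m)$, so $d_j\to0$. Let $Z=dP_\vartheta/dP_\beta$. By Lemma~\ref{lem:lln}, under $P_\vartheta$,
\[
\log Z=\sum_{j=1}^2\ \sum_{t\text{ in regime }j}\log\frac{f(e_t)}{f(e_t+d_j'X_{t-1})}=D_n(\vartheta)+o_p(\lambda).
\]
Hence $\E_\vartheta\varphi_n\le\alpha e^{(1-\varepsilon/2)\lambda}+P_\vartheta\{\log Z>(1-\varepsilon/2)\lambda\}\to0$.

(ii) Write $L=L_n(k)$ and $\ell=\ell_n(k)$. The assumptions imply $m\to\infty$ and $L=o(m)$. We treat two sets of indices $n$ separately.

\emph{Case 1: $\ell\le\varepsilon L/4$.} Take $\tilde k=k$. By Lemmas \ref{lem:basic}(c) and \ref{lem:D}, there is $s_n\to0$ such that $D_n(\tilde\vartheta)=(1-\varepsilon)L$. This is at most $(1-\varepsilon/2)\log(1/\alpha)$, so part (i) applies.

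\emph{Case 2: $\ell>\varepsilon L/4$.} Now $m_*\to\infty$, so $m/n\to0$, and $L=O(\log\log m)$. As in the Gaussian lower bounds of Gao et al.\ (2020) and Verzelen et al.\ (2023), we mix over geometrically spaced locations. Let
\[
\Gamma=\lceil L^2\rceil,\qquad J=\Big\lfloor\frac{\log m_*}{2\log\Gamma}\Big\rfloor,\qquad m^{(i)}=\lfloor m\Gamma^{-i}\rfloor\quad(0\le i\le J).
\]
Then $\log J=\ell-o(L)$. For $i<J$ we have $\sqrt m\le mm_*^{-1/2}\le m^{(i)}\le m$, and therefore
\[
m_*^{1/2}\le\min\{m^{(i)},n/m^{(i)}\}\le m_*^{3/2}.
\]
Thus $L_n=L+O(1)$ at distance $m^{(i)}$ from an end of the sample. By continuity and Lemma~\ref{lem:basic}(c), we can choose multiples $d_i$ of $u$, tending to zero uniformly in $i<J$, such that
\[
m^{(i)}K_{\theta+d_i}(d_i)=(1-\varepsilon/2)L .
\]
Let $\vartheta_i$ have parameter $\theta+d_i$ at the $m^{(i)}$ times nearest to the end of the sample closer to $k$, and parameter $\theta$ elsewhere. By Lemma~\ref{lem:D}, $D_n(\vartheta_i)\sim(1-\varepsilon/2)L$ uniformly in $i<J$. It remains to bound the average power at these $J$ alternatives.

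Let $I_i$ consist of these $m^{(i)}$ times without the $m^{(i+1)}$ times nearest to the end. The intervals $I_i$ are disjoint. Let $Q_i$ be the law of the autoregression with parameter $\theta+d_i$ on $I_i$ and $\theta$ elsewhere. By the chain rule and Lemma~\ref{lem:basic}, the Kullback--Leibler divergence satisfies
\[
\mathrm{KL}(P_{\vartheta_i}\,\|\,Q_i)\le Cm^{(i+1)}\psi(\|d_i\|)\le CL/\Gamma\to0 .
\]
So the total variation distance between $P_{\vartheta_i}$ and $Q_i$ tends to zero uniformly. Let
\[
Z_i=\frac{dQ_i}{dP_\theta}=\prod_{t\in I_i}\frac{f(y_t-X_{t-1}'(\theta+d_i))}{f(y_t-X_{t-1}'\theta)},\qquad B=e^{(1-\varepsilon/4)L}.
\]
Lemma~\ref{lem:lln} gives $\max_iP_{\vartheta_i}(Z_i>B)\to0$. Hence also $\max_iQ_i(Z_i>B)\to0$.

Put $\tilde Z_i=Z_i\I(Z_i\le B)$. Under $P_\theta$, the conditional mean of $\tilde Z_i$ given the observations before $I_i$ is at most one, and $\E_\theta\tilde Z_i^2\le B$. Since the intervals are disjoint, the conditionally centred $\tilde Z_i$ are uncorrelated. By the Cauchy--Schwarz inequality and $\E_\theta\varphi_n^2\le\alpha$,
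\[
\frac1J\sum_{i<J}\E_{\vartheta_i}\varphi_n\le\E_\theta\Big[\varphi_n\,\frac1J\sum_{i<J}\tilde Z_i\Big]+o(1)\le\alpha+\Big(\frac{\alpha B}J\Big)^{1/2}+o(1).
\]
Finally, $\alpha B/J=\exp\{-\varepsilon L/4+o(L)\}\to0$. Let $\tilde\vartheta$ be the $\vartheta_i$ with the smallest power.
\end{proof}

\subsection{Proof of Theorem \ref{thm:explicit}}

We use the following result on linear processes [see Embrechts et al.\ (1997), Lemma A3.26]. If the $e_i$ are i.i.d.\ and symmetric, $\bar F$ is regularly varying with index $-\nu$, and the coefficients $c_i$ decay geometrically, then
\[
P\Big(\Big|\sum_ic_ie_i\Big|>y\Big)\Big/\bar F(y)\to\sum_i|c_i|^\nu\qquad(y\to\infty).
\]
Fix $\theta\in\B$ and $w\ne0$. As $x\to0$, the law of $x|w'X_0^\theta|$, divided by $\bar F(1/x)$, therefore converges vaguely on $(0,\infty)$ to $|w|_\theta^\nu\,\nu s^{-\nu-1}ds$. The function $\kappa$ is even and continuous. By Karamata's theorem, $\psi(x)\asymp\bar F(1/x)$, and the range $s\le a$ contributes at most $Ca^{2-\nu}$ to the limit of $K_\theta(xw)/\bar F(1/x)$. By Lemma~\ref{lem:basic}(a),(b), the range $s>M$ contributes at most $C/\omega(M)$. Consequently
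\begin{equation}\label{Klimit}
K_\theta(xw)/\bar F(1/x)\to c_f|w|_\theta^\nu .
\end{equation}

Now let $x=\|\delta\|$. Passing to a subsequence, assume that $\theta_1,\theta_2\to\theta$, that $\delta/x\to u$, and that $k/n$ converges. By \eqref{V} and Lemma~\ref{lem:basic}(d), the limit \eqref{Klimit} holds uniformly for bounded $w$, and also with $K_{\theta_j}$ in place of $K_\theta$. By regular variation, $|u|_\theta^\nu\bar F(1/x)\sim\bar F(1/|\delta|_{\theta_1})$.

If $m/n\to0$, then $m_\nu\sim m$, and the claim follows from the second part of Lemma~\ref{lem:D}. Otherwise $n_1\asymp n_2$, and the first part of that lemma gives
\[
D_n(\vartheta)\sim c_f\bar F(1/x)\inf_{w_1-w_2=u}\big\{n_1|w_1|_\theta^\nu+n_2|w_2|_\theta^\nu\big\}.
\]
For $\nu\le1$ the function $|\cdot|_\theta^\nu$ is subadditive, so the infimum is $m|u|_\theta^\nu$. For $\nu>1$ the function $|\cdot|_\theta$ is a norm. By the triangle inequality the infimum is
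\[
|u|_\theta^\nu\min_{0\le a\le1}\{n_1a^\nu+n_2(1-a)^\nu\}=m_\nu|u|_\theta^\nu .
\]
This proves the theorem. \qed

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Akashi, F., H. Dette and Y. Liu (2016). Change point detection in autoregressive models with no moment assumptions. arXiv:1612.01520.
\item Andrews, B., M. Calder and R. A. Davis (2009). Maximum likelihood estimation for $\alpha$-stable autoregressive processes. \emph{Ann. Statist.} 37, 1946--1982.
\item Aue, A. and L. Horv\'ath (2013). Structural breaks in time series. \emph{J. Time Series Anal.} 34, 1--16.
\item Campbell, B. and J.-M. Dufour (1995). Exact nonparametric orthogonality and random walk tests. \emph{Rev. Econom. Statist.} 77, 1--16.
\item Coudin, E. and J.-M. Dufour (2009). Finite-sample distribution-free inference in linear median regressions under heteroscedasticity and non-linear dependence of unknown form. \emph{Econom. J.} 12, S19--S49.
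\item Cs\"org\H{o}, M. and L. Horv\'ath (1997). \emph{Limit Theorems in Change-Point Analysis}. Wiley.
\item Davis, R. A., D. Huang and Y.-C. Yao (1995). Testing for a change in the parameter values and order of an autoregressive model. \emph{Ann. Statist.} 23, 282--304.
\item Davis, R. A., K. Knight and J. Liu (1992). M-estimation for autoregressions with infinite variance. \emph{Stochastic Process. Appl.} 40, 145--180.
\item Embrechts, P., C. Kl\"uppelberg and T. Mikosch (1997). \emph{Modelling Extremal Events}. Springer.
\item Feller, W. (1967). On regular variation and local limit theorems. \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part 1, 373--388.
\item Fryzlewicz, P. (2021). Robust Narrowest Significance Pursuit: inference for multiple change-points in the median. arXiv:2109.02487.
\item Gao, C., F. Han and C.-H. Zhang (2020). On estimation of isotonic piecewise constant signals. \emph{Ann. Statist.} 48, 629--654.
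\item Hallin, M. and J. Jure\v{c}kov\'a (1999). Optimal tests for autoregressive models based on autoregression rank scores. \emph{Ann. Statist.} 27, 1385--1414.
\item Horv\'ath, L. and L. Trapani (2023). Changepoint detection in heteroscedastic random coefficient autoregressive models. \emph{J. Bus. Econom. Statist.} 41, 1300--1314.
\item Li, M., Y. Chen, T. Wang and Y. Yu (2023). Robust mean change point testing in high-dimensional data with heavy tails. arXiv:2305.18987.
\item Ling, S. (2005). Self-weighted least absolute deviation estimation for infinite variance autoregressive models. \emph{J. R. Stat. Soc. B} 67, 381--393.
\item Liu, H., C. Gao and R. J. Samworth (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49, 1081--1112.
\item Page, E. S. (1954). Continuous inspection schemes. \emph{Biometrika} 41, 100--115.
\item Qu, Z. (2008). Testing for structural change in regression quantiles. \emph{J. Econometrics} 146, 170--184.
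\item Tang, E. Y. N., Y. Chen, M. Li and Y. Yu (2026). Online change point detection under heavy-tailedness and contamination. arXiv:2606.09737.
\item Verzelen, N., M. Fromont, M. Lerasle and P. Reynaud-Bouret (2023). Optimal change-point detection and localization. \emph{Ann. Statist.} 51, 1586--1610.
\item Vovk, V. (2007). Strong confidence intervals for autoregression. arXiv:0707.0660.
\item Vovk, V., I. Nouretdinov and A. Gammerman (2003). Testing exchangeability on-line. \emph{Proc. 20th Int. Conf. Machine Learning}, 768--775.
\item Vovk, V. and R. Wang (2021). E-values: calibration, combination and applications. \emph{Ann. Statist.} 49, 1736--1754.
\item Wasserman, L., A. Ramdas and S. Balakrishnan (2020). Universal inference. \emph{Proc. Natl. Acad. Sci. USA} 117, 16880--16890.
\end{list}
\end{small}

\end{document}
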